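\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cc}{\mathcal{C}}
\newcommand{\dd}{\mathcal{D}}
\newcommand{\sph}{\mathcal{S}}
\newcommand{\DR}{\operatorname{D}_R}
\newcommand{\Max}{\operatorname{Max}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}

\title[Steinberg formulas for conjugacy classes]
{Steinberg formulas for conjugacy classes of Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

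\begin{document}

\begin{abstract}
For every conjugacy class $\cc$ of a Coxeter group $W$ of finite rank, we
compare the length-generating function $\cc(q)$ with the growth series $W(q)$.
We express $\cc(q)/W(q^2)$ as a finite sum of terms attached to spherical and
affine parabolic subgroups. Its denominator divides a product of cyclotomic
polynomials which is the same for all classes. If $W$ has no affine parabolic
subgroup of rank at least $3$, the quotient is an explicit alternating sum, as
in Steinberg's formula, and its value at $q=1$ is the Euler characteristic of
the centralizer. This extends a theorem of De Man on twisted involutions.
For classes twisted by an involutive automorphism, we determine exactly when
all the quotients occurring in his recurrence have their poles at roots of unity.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Fix a Coxeter system $(W,S)$ with $S$ finite, together with an automorphism
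$\delta$ of $W$, of any order, such that $\delta(S)=S$. The orbits of the
action $u\mapsto x^{-1}u\delta(x)$ are the \emph{$\delta$-conjugacy classes}.
For $A\subseteq W$ we write $A(q):=\sum_{u\in A}q^{\ell(u)}$ and
$A_I:=A\cap W_I$. The set of spherical subsets of $S$ is denoted by $\sph$.

Suppose that $\delta^2=\id$ and that the class $\cc$ consists of twisted
involutions. For this case De Man \cite{DeMan26} proved recurrence relations
for the quotients $\cc_I(q)/W_I(q^2)$. They express $\cc(q)/W(q^2)$ as a finite
sum over spherical subsets, which for $\delta=\id$ and $\cc=\{e\}$ is
Steinberg's formula \cite{Steinberg}
\begin{equation}\label{eq:steinberg}
\frac1{W(q^2)}=\sum_{J\in\sph}\frac{(-1)^{|J|}}{W_J(q^{-2})}.
\end{equation}
We obtain formulas of this kind for classes of arbitrary elements.

An irreducible nonspherical subset $K\subseteq S$ is either \emph{affine} or
\emph{indefinite}, and both words will imply irreducibility. We call $K$
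\emph{higher affine} if it is affine and $|K|\ge3$. Let $K^\perp$ be the set of
elements of $S\setminus K$ that commute with all of $K$. We say that $\delta$
\emph{displaces} $K$ if $\delta(K)\subseteq K^\perp$. For $J\in\sph$ and
$n\ge0$ put
$$
\cc^J_n:=\{u\in\cc:\ell(x^{-1}u\delta(x))\le n\text{ for all }x\in W_J\}.
$$

\begin{theorem}\label{thm:main}
Suppose that $\delta=\id$ or, more generally, that $\delta$ displaces no affine
or indefinite subset. Let $\cc$ be any $\delta$-conjugacy class.
\begin{enumerate}[label=(\roman*),ref=(\roman*)]
\item\label{it:general}
There is a finite expansion
\begin{equation}\label{eq:main-general}
\boxed{\displaystyle
\frac{\cc(q)}{W(q^2)}=\sum_i p_i(q)\,
\frac{\dd_i(q)}{W_{A_i}(q^2)\,W_{J_i}(q^2)},\qquad p_i\in\Q[q].}
\end{equation}
Here $A_i\subseteq S$ is a possibly empty subset whose components are
$\delta$-stable and higher affine, $\dd_i$ is a $\delta$-conjugacy class of
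$W_{A_i}$, and $J_i\subseteq A_i^\perp$ is spherical. There is a product
$\Delta$ of cyclotomic polynomials, depending only on $(W,S)$, such that
\begin{equation}\label{eq:main-denominator}
\boxed{\displaystyle \Delta(q)\,\frac{\cc(q)}{W(q^2)}\in\Z[q].}
\end{equation}
\item\label{it:finite}
Suppose that $\cc\cap W_{K\cup K^\perp}=\varnothing$ for every $\delta$-stable
higher affine $K$. Then, for all sufficiently large $n$,
\begin{equation}\label{eq:main-finite}
\boxed{\displaystyle
\frac{\cc(q)}{W(q^2)}=\sum_{J\in\sph}(-1)^{|J|}\frac{\cc^J_n(q)}{W_J(q^{-2})}.}
\end{equation}
The value of this function at $q=1$ is the rational Euler characteristic of
the twisted centralizer $\{x\in W:x^{-1}u\delta(x)=u\}$ of any $u\in\cc$.

If $S$ has no higher affine subset, then \eqref{eq:main-finite} holds for all
$n\ge\min_{u\in\cc}\ell(u)+c$, where $c$ depends only on $(W,S)$.
\end{enumerate}
\end{theorem}

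In particular, the numbers of elements of length $n$ in the various conjugacy
classes of $W$ eventually satisfy one and the same linear recurrence. The
affine terms in \eqref{eq:main-general} cannot be omitted
(Example~\ref{ex:affine}).

One might expect the poles of $\cc(q)/W(q^2)$ to be roots of unity for every
$\delta$. This is false. For involutive automorphisms, which are those
considered in \cite{DeMan26}, we find the exact condition.

\begin{theorem}\label{thm:sharp}
Suppose that $\delta$ displaces no indefinite subset. Then for every
$\delta$-conjugacy class $\cc$ and every $\delta$-stable $I\subseteq S$, the
series $\cc_I(q)/W_I(q^2)$ is a rational function whose poles are roots of
unity. If $\delta^2=\id$, the converse also holds.
\end{theorem}

We do not know whether the converse holds when $\delta$ has order greater
than $2$, or whether a common denominator exists when $\delta$ displaces an
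affine subset.

Stembridge's question on the rationality of the series of reflections was
answered by De Man \cite{DeMan99}, and the affine case was revisited by
Biagioli, Hohlweg and Sasso \cite{BHS}. Evetts and Lathouwers \cite{EL} proved
rationality for twisted conjugacy classes of virtually abelian groups, which
covers the series $\dd_i(q)$ above. Arzhantseva, Cashen and Tao \cite{ACT}
showed that the class of a high power of a strongly contracting element has
half the growth exponent of the group, a coarse counterpart of the factor
$W(q^2)$. For $\delta=\id$ and $\cc=\{e\}$, the value at $q=1$ is Serre's
formula $1/W(1)=\chi(W)$ \cite{Serre}.

The idea of filtering a complex by a length function attached to a group
element comes from \cite{DeMan26}. There the element induces an involution of
the filtration, and one computes Lefschetz numbers. We filter the Davis complex
by displacement and cancel cells in pairs, as in discrete Morse theory
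\cite{Forman}. Our main geometric tool is the Grid Lemma of Caprace and
Przytycki \cite[Lemma~2.8]{CM}.

Sections~\ref{sec:prelim} and \ref{sec:chains} collect what we need about
walls. In Section~\ref{sec:filtration} we write $\cc(q)/W(q^2)$ as a sum of
local terms, one for each element of $\cc$. Section~\ref{sec:cancel} shows that
such a term vanishes when the element and its inverse nearly share a long
prefix, and Section~\ref{sec:bound} controls the remaining elements.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:formulas}.
Section~\ref{sec:recurrence} gives a recurrence valid for all classes and all
$\delta$, and recovers from it De Man's recurrence for infinite $W$.
Theorem~\ref{thm:sharp} is the subject of Section~\ref{sec:displaced}.

\section{Preliminaries on walls and residues}\label{sec:prelim}
Facts used without a reference are in \cite{AB,BB,Humphreys}. A
\emph{constant} depends only on $(W,S)$. We write $\Phi=\Phi^+\sqcup\Phi^-$ for
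the root system in the standard geometric representation $V$, with simple roots
$\alpha_s$ and bilinear form $(\cdot,\cdot)$. The right descent set of $x$ is
$\DR(x)$, and $W^J$ is the set of $x$ with $\DR(x)\cap J=\varnothing$. For
$J\in\sph$ let $w_J$ be the longest element of $W_J$, and put
$N:=\max_{J\in\sph}\ell(w_J)$.

Elements of $W$ are also called \emph{chambers}, with distance
$d(x,y):=\ell(x^{-1}y)$. The group $W\rtimes\langle\delta\rangle$ acts on them
isometrically by $(u\delta^k)\cdot x:=u\delta^k(x)$. From now on we identify
an element $u$ of a $\delta$-conjugacy class with $z=u\delta$ and put
$\ell(z):=\ell(u)$. Then $\delta$-conjugation becomes ordinary conjugation of
$W\delta$ by $W$, and
$$
f_z(x):=d(x,z\cdot x)=\ell(x^{-1}zx).
$$

A \emph{wall} is a reflection $t\in W$. Its two sides, or \emph{half-spaces},
are $\{x:\ell(tx)>\ell(x)\}$ and the complement of this set. Let $T(x,y)$ be
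the set of walls separating $x$ from $y$, so that $|T(x,y)|=d(x,y)$. Each
subgroup $P$ defines a pseudometric $d_P(x,y):=|T(x,y)\cap P|$. Two walls
\emph{cross} if each side of one meets each side of the other. In terms of
their roots this means $|(\alpha,\beta)|<1$.

A wall \emph{cuts} a residue $R=xW_I$ if it separates two chambers of $R$, or
equivalently if it lies in $xW_Ix^{-1}$. The projection $\pi_R(y)$ is the
chamber of $R$ nearest to $y$. The set $T(y,\pi_R(y))$ consists of the walls
that separate $y$ from all of $R$. Residues are convex, and projections do not
increase distances.

\emph{Parabolic subgroups} are the conjugates of the subgroups $W_I$. The
\emph{parabolic closure} of a subset of $W$ is the smallest parabolic subgroup
containing it. Proper parabolic subgroups of an affine group are finite. We use
the following results.

\begin{enumerate}[label=(F\arabic*),ref=(F\arabic*)]
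\item\label{F:normalizer}
If $K$ is affine or indefinite, then $W_K$ has centralizer $W_{K^\perp}$ and
normalizer $W_K\times W_{K^\perp}$, and it is conjugate to no other $W_I$
(\cite[Proposition~5.5]{Deodhar}, \cite[Section~3.1]{Krammer}).
\item\label{F:crossing}
The size of a family of pairwise crossing walls is bounded by a constant
(\cite[Lemma~3]{NR}).
\item\label{F:small}
For each $m$, only finitely many half-spaces $h\not\ni e$ are contained in at
most $m$ half-spaces not containing $e$ (\cite{Fu}, extending \cite{BH}).
\item\label{F:angles}
The products $(\alpha,\beta)$ with $\alpha,\beta\in\Phi$ take only finitely
many values in $(-1,1)$ (\cite[Proposition~4.5.5]{BB}).
\end{enumerate}

Let $P=oW_Ko^{-1}$ with $K$ affine or indefinite. By \ref{F:normalizer}, the
type $K$ and the residue
$$
R_P:=oW_{K\cup K^\perp}
$$
depend only on $P$, and $z\cdot R_P=R_{zPz^{-1}}$ for $z\in W\delta$. We write
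$\pi_P$ for the projection onto $R_P$. Since $zPz^{-1}$ has type $\delta(K)$,
it also follows from \ref{F:normalizer} that
\begin{equation}\label{eq:displace}
P\text{ commutes with }zPz^{-1}\quad\Longrightarrow\quad
\delta\text{ displaces }K.
\end{equation}

\begin{lemma}\label{lem:descent}
Let $J,J'\in\sph$ and $v\in W^J$ satisfy $vW_Jv^{-1}=W_{J'}$. Then
$\DR(vw_J)\supseteq J\sqcup\DR(v)$.
\end{lemma}

\begin{proof}
The element $v$ maps the positive roots of $W_J$ onto those of $W_{J'}$. Hence
$vw_J=w_{J'}v$, and lengths add in both products.
\end{proof}

\section{Chains of walls}\label{sec:chains}
A \emph{chain} of length $m$ is a sequence of half-spaces
$h_1\supsetneq\dots\supsetneq h_m$. A residue cut by two walls of a chain is cut
by all the walls between them. Hence a parabolic subgroup containing two walls
of a chain contains all the walls between them.

A chain of length at least $2$ is \emph{homogeneous with closure $P$} if any
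two of its walls have parabolic closure $P$. As two such walls generate an
infinite dihedral group, $P$ is then affine or indefinite.

\begin{lemma}\label{lem:grid}
\leavevmode
\begin{enumerate}[label=(\roman*),ref=(\roman*)]
\item
For each $m\ge2$ there is $\rho(m)$ such that, for all chambers $x$ and $y$,
any $\rho(m)$ half-spaces containing $y$ but not $x$ include a homogeneous
chain of length $m$.
\item\label{it:grid}
There is a constant $g\ge2$ with the following property. If every wall of one
homogeneous chain of length $g$ crosses every wall of another of length $g$,
then their closures commute, or they are equal and higher affine.
\end{enumerate}
\end{lemma}

\begin{proof}
Two half-spaces as in (i) are nested or have crossing walls. Colour a crossing
pair with $0$ and a nested pair with the rank of its parabolic closure.
Ramsey's theorem and \ref{F:crossing} give a chain of length $m$ in which all
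pairs have the same colour. The closure of each pair lies in that of the
outermost pair and has the same rank, so the two are equal.

The Grid Lemma \cite[Lemma~2.8]{CM} provides a constant $k$ for which the
following holds. Suppose that two chains of length at least $2k+2$ have
parabolic closures $P$ and $Q$, and that every wall of one crosses every wall
of the other. Then either $P=Q$ is higher affine, or $Q$ commutes with the
parabolic closure of the first chain with its first $k$ and last $k$ terms
removed. Taking $g=2k+2$ proves \ref{it:grid}.
\end{proof}

The first part of the next lemma is close to \cite[Lemma~11]{Caprace}. The
second is an analogue of Behrstock's inequality \cite{Behrstock}.

\begin{lemma}\label{lem:affine}
There is a constant $c_0$ such that the following hold for every affine
parabolic subgroup $P$.
\begin{enumerate}[label=(\roman*),ref=(\roman*)]
\item\label{it:additive}
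If $d_P(x,y)>c_0$, then
$T(x,y)=T(x,\pi_Px)\sqcup T(\pi_Px,\pi_Py)\sqcup T(\pi_Py,y)$.
\item\label{it:behrstock}
Let $Q\ne P$ be an affine parabolic subgroup that does not commute with $P$.
Then $R_Q$ has $d_P$-diameter at most $N$. If $d_P(x,\pi_Qx)>c_0$, then
\begin{equation}\label{eq:behrstock}
d(x,R_Q)\ge d(x,R_P)+d_P(x,\pi_Qx).
\end{equation}
Every chamber $x$ satisfies $d_P(x,\pi_Qx)\le c_0$ or $d_Q(x,\pi_Px)\le c_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $P=W_K$. The radical of the form on the span of its roots is
spanned by a vector $\vartheta=\sum_{s\in K}a_s\alpha_s$ with all $a_s>0$, and
these roots fall into finitely many classes modulo $\mathbb R\vartheta$. We
have $(\alpha_s,\vartheta)\le0$ for $s\in S$, with equality exactly for
$s\in K\cup K^\perp$. So if $\beta$ is the root of a wall not cutting $R_P$,
then $(\beta,\vartheta)\ne0$, and $(\beta,\cdot)$ is injective on each class.
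By \ref{F:angles}, this wall crosses at most a constant number $c_0$ of walls
of $P$.

The set $T(x,y)$ is the symmetric difference of the three sets in
\ref{it:additive}, and the middle one is disjoint from the other two. A wall
in both outer sets does not cut $R_P$. It crosses every wall of $T(x,y)\cap P$,
as the chambers $x,y,\pi_Px,\pi_Py$ show. This proves \ref{it:additive}.

In \ref{it:behrstock}, the irreducible group $P$ lies neither in $Q$ nor in its
centralizer. It therefore meets the normalizer of $Q$ in a proper parabolic
subgroup, which has at most $N$ reflections. This bounds the diameter.
Inequality \eqref{eq:behrstock} follows from \ref{it:additive} with
$y=\pi_Qx$. If the last assertion failed, each of $d(x,R_P)$ and $d(x,R_Q)$
would exceed the other.
\end{proof}

\section{A filtration for twisted conjugacy classes}\label{sec:filtration}
A \emph{cell} is a residue $R=xW_J$ with $J\in\sph$. For $z\in W\delta$, let
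$\Max_z(R)$ be the set of chambers at which $f_z|_R$ is maximal, and define the
\emph{weight}
$$
\wt_z(R):=\frac1{W_J(q^{-2})}\sum_{v\in R}q^{f_z(v)}.
$$
We put
$$
\kappa_J(z):=\begin{cases}
\wt_z(W_J)/|\Max_z(W_J)|,&\text{if }e\in\Max_z(W_J),\\
0,&\text{otherwise,}
\end{cases}
$$
and
$$
\kappa^I(z):=\sum_{J\in\sph,\ J\subseteq I}(-1)^{|J|}\kappa_J(z),
\qquad \kappa:=\kappa^S.
$$
If $I$ is $\delta$-stable, then $\kappa^I$ restricted to $W_I\delta$ is the
function $\kappa$ of $(W_I,I)$. Since
$1/W_J(q^{-2})=q^{2\ell(w_J)}/W_J(q^2)$, the term $\kappa_J(z)$ is a polynomial
divided by $W_J(q^2)$. As a power series it is divisible by $q^{\ell(z)}$.

\begin{proposition}\label{prop:sum}
If $\cc\subseteq W\delta$ is closed under conjugation by $W$, then
$$
\sum_{z\in\cc,\ \ell(z)\le n}\kappa(z)
=\sum_{J\in\sph}(-1)^{|J|}\frac{\cc^J_n(q)}{W_J(q^{-2})}
\qquad\text{and}\qquad
\sum_{z\in\cc}\kappa(z)=\frac{\cc(q)}{W(q^2)}.
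$$
\end{proposition}

\begin{proof}
Let $O\subseteq\cc$ be a $W_J$-orbit. For $z\in O$, the fibres of the map
$W_J\to O$, $v\mapsto v^{-1}zv$, all have the same size. Thus $\kappa_J$
distributes $O(q)/W_J(q^{-2})$ equally among the longest elements of $O$.
Summing over the orbits in $\cc^J_n$ gives the first identity. For the second,
let $n\to\infty$ and apply \eqref{eq:steinberg}.
\end{proof}

\section{A cancellation criterion}\label{sec:cancel}
Fix $z\in W\delta$ and a base chamber $y$. Each cell has a unique chamber
farthest from $y$, its \emph{top}. The cells with top $x$ are the $xW_J$ with
$J\subseteq D:=\DR(y^{-1}x)$.

We call $x$ \emph{free} if there is $s\in D$ with the following property: the
function $f_z-2d(y,\cdot)$ agrees on any two chambers of $xW_D$ that are not
separated by a wall cutting $xW_{D\setminus\{s\}}$. We call $z$ \emph{regular}
if $y$ can be chosen so that the top of $W_J$ is free for every $J\in\sph$.

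\begin{lemma}\label{lem:pairing}
Let $x$ be free, with $D$ and $s$ as above, and let $s\in J\subseteq D$. Then
the cells $xW_J$ and $xW_{J\setminus\{s\}}$ have the same set $\Max_z$ and the
same weight. Consequently $\kappa(z)=0$ if $z$ is regular.
\end{lemma}

\begin{proof}
Put $J'=J\setminus\{s\}$. Each chamber of $xW_J$ is uniquely $xab$, where
$a\in W_{J'}$ and $b\in W_J$ is shortest in $W_{J'}b$. The walls in $T(xa,xab)$
cut $xW_J$ but not $xW_{J'}$, so they do not cut $xW_{D\setminus\{s\}}$. As
$d(y,xab)=d(y,xa)-\ell(b)$, we get
$$
f_z(xab)=f_z(xa)-2\ell(b).
$$
Since $\sum_bq^{-2\ell(b)}=W_J(q^{-2})/W_{J'}(q^{-2})$, the first assertion
follows. If $z$ is regular, choose one such $s$ for each top. Adding or
removing $s$ pairs off the cells $R$ with $e\in\Max_z(R)$, and the two terms of
each pair cancel in $\kappa(z)$.
\end{proof}

To find free chambers we use the identity
$$
f_z(v')-f_z(v)=\bigl(d(z\cdot v',v')-d(z\cdot v',v)\bigr)
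+\bigl(d(z^{-1}\cdot v,v')-d(z^{-1}\cdot v,v)\bigr).
$$
If each wall in $T(v,v')$ has $y$, $z\cdot v'$ and $z^{-1}\cdot v$ on the same
side, it gives
\begin{equation}\label{eq:local}
f_z(v')-2d(y,v')=f_z(v)-2d(y,v).
\end{equation}

Given a set $H$ of walls, call a chamber $x$ \emph{$H$-critical} if, for every
$s\in D=\DR(x)$, some wall of $H$ cuts $xW_D$ but not $xW_{D\setminus\{s\}}$.

\begin{lemma}\label{lem:critical}
If $H\subseteq W_I$, then every $H$-critical chamber lies in $W_I$. If $H$ is
finite, then there are only finitely many $H$-critical chambers.
\end{lemma}

\begin{proof}
Let $x$ be $H$-critical. For $s\in D$ the root $\gamma_s:=-x(\alpha_s)$ is
positive, and some wall of $H$ has positive root
\begin{equation}\label{eq:summand}
\beta=\sum_{r\in D}a_r\gamma_r,\qquad\text{where }
\sum_{r\in D}a_r\alpha_r\in\Phi^+\text{ and }a_s>0.
\end{equation}
If $H\subseteq W_I$, it follows that $\gamma_s$ is a root of $W_I$. So
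$xsx^{-1}\in W_I$ for all $s\in D$. If $x\notin W_I$, the first wall crossed by
a minimal gallery from $x$ to $\pi_{W_I}(x)$ contradicts this.

Let $H$ be finite. Since $D$ is spherical, there are finitely many
possibilities for $\beta$ and $a_s$ in \eqref{eq:summand}. Hence the
$\gamma_s$ lie in a fixed bounded set of roots. That set is finite because $W$
is discrete in $\operatorname{GL}(V)$.

Suppose that $x_1,x_2,\dots$ are distinct $H$-critical chambers. Passing to a
subsequence, we may assume that $D=\DR(x_n)$ is constant and that, for each
$s\in S$, the roots $x_n(\alpha_s)$ are all equal or all distinct. They are all
equal for $s\in D$. For $n>1$ choose $s$ with $x_nsx_n^{-1}\in T(x_n,x_1)$.
Then $x_1^{-1}x_n(\alpha_s)$ is negative, so $x_n(\alpha_s)\ne x_1(\alpha_s)$
and $s\notin D$. This wall therefore does not separate $x_n$ from $e$, and so
it lies in the finite set $T(e,x_1)$. For large $n$ this is impossible, since
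the roots $x_n(\alpha_s)$ are all distinct.
\end{proof}

From now on we write $z_j:=z^j\cdot e$ for $j\in\Z$, so that $z_0=e$.

\begin{proposition}\label{prop:prefix}
For each $c\ge0$ there is $m_0(c)$ such that $z\in W\delta$ is regular whenever
some chamber $y$ satisfies
$$
\ell(y)\ge m_0(c),\qquad |T(e,y)\setminus T(e,z_1)|\le c,
\qquad |T(e,y)\setminus T(e,z_{-1})|\le c.
$$
\end{proposition}

\begin{proof}
Let $B$ be the ball of radius $N$ about $e$. Let $H$ be the set of walls of the
half-spaces $h\not\ni y$ that meet both $B$ and $z\cdot B\cup z^{-1}\cdot B$.
Then \eqref{eq:local} holds for all $v,v'\in B$ not separated by a wall of $H$.

Suppose that such a half-space $h$ contains $v\in B$ and $v'\in z^{\pm1}\cdot B$.
Any half-space containing $h$ but not $y$ has its wall in $T(y,v)\cap T(y,v')$,
and
$$
|T(y,v)\cap T(y,v')|\le|T(y,e)\cap T(y,z_{\pm1})|+2N\le c+2N.
$$
By \ref{F:small}, $y^{-1}Hy$ lies in a finite set $H_c$ that depends only on
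$c$. By Lemma~\ref{lem:critical} we can choose $m_0(c)$ so that all
$H_c$-critical chambers have length less than $m_0(c)-N$.

Let $x$ be the top of $W_J$ with respect to $y$, and put $D=\DR(y^{-1}x)$. Then
$xW_D=W_D\subseteq B$, and $y^{-1}x$ is not $H_c$-critical. So for some
$s\in D$, every wall of $H$ that cuts $xW_D$ also cuts $xW_{D\setminus\{s\}}$.
Hence $x$ is free.
\end{proof}

\begin{proposition}\label{prop:cusp}
Put $L:=c_0+2N$. Suppose that $z\in W\delta$ normalizes an affine parabolic
subgroup $P$ of type $K$, and that $d_P(z_0,z_1)>L$. If $e\notin R_P$, then $z$
is regular. If $e\in R_P$, then $P=W_K$, $\delta(K)=K$,
$z\in W_{K\cup K^\perp}\delta$, and $\kappa_J(z)=0$ unless
$J\subseteq K\cup K^\perp$.
\end{proposition}

\begin{proof}
The element $z$ preserves $R_P$ and commutes with $\pi_P$. If $\ell(v)\le N$,
then $d_P(v,z\cdot v)>c_0$, and Lemma~\ref{lem:affine}\ref{it:additive} gives
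\begin{equation}\label{eq:cusp}
f_z(v)=f_z(\pi_Pv)+2d(v,\pi_Pv).
\end{equation}
Take $y=\pi_P(e)$. Since $d(y,v)=d(y,\pi_Pv)+d(\pi_Pv,v)$, the value
$f_z(v)-2d(y,v)$ depends only on $\pi_Pv$ for such $v$.

Suppose that $e\notin R_P$, and let $x$ be the top of some $W_J$. A minimal
gallery from $y$ to $x$ passes through $e$, so $x\notin R_P$ by convexity. Let
$H$ be the set of walls of $W_{K\cup K^\perp}$. By Lemma~\ref{lem:critical},
$y^{-1}x$ is not $H$-critical. Two chambers not separated by a wall of
$yHy^{-1}$ have the same projection onto $R_P$, so $x$ is free.

If $e\in R_P$, the first three assertions follow from \ref{F:normalizer}. The
last holds because \eqref{eq:cusp} gives $f_z(s)=f_z(e)+2$ for
$s\notin K\cup K^\perp$.
\end{proof}

\section{Nonregular elements}\label{sec:bound}
Let $z\in W\delta$, and let $\lambda:=\min f_z$ be the minimal length in its
class. Put $F:=T(z_0,z_1)\cap T(z_0,z_{-1})$, and let $G$ be the set of walls
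separating $\{z_{-1},z_0\}$ from $\{z_1,z_2\}$. By considering the sides on
which $z_{-1}$ and $z_2$ lie, we obtain
\begin{equation}\label{eq:FG}
T(z_0,z_1)\subseteq F\cup zFz^{-1}\cup G.
\end{equation}
Since $T(z_{-1},z_1)$ is disjoint from $F$, this inclusion and its conjugate
give
\begin{equation}\label{eq:FG2}
T(z_{-1},z_1)\subseteq zFz^{-1}\cup z^{-1}Fz\cup G\cup z^{-1}Gz.
\end{equation}
We identify each wall of $F$ or $G$ with its half-space containing $z_1$. Let
$G':=\{h\in G:z\cdot h\not\subseteq h\}$.

\begin{lemma}\label{lem:G}
We have $|G\setminus G'|\le\lambda$. If $G'$ contains a homogeneous chain of
length $2g$ with closure $P$, then either $P$ commutes with $zPz^{-1}$, or $P$
is higher affine and normalized by $z$.
\end{lemma}

\begin{proof}
For $h\in G\setminus G'$, the half-space $z^j\cdot h$ contains $z_i$ exactly
when $i>j$. These half-spaces with $0\le j<n$ are therefore all distinct, and
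they separate $z_0$ from $z_n$. If $f_z(p)=\lambda$, then
$d(z_0,z_n)\le n\lambda+2\ell(p)$. Letting $n\to\infty$ gives the first claim.

Let $h_1\supsetneq\dots\supsetneq h_{2g}$ be the chain, and let $i>j$. The
chamber $z_2$ lies in both $h_i$ and $z\cdot h_j$, the chamber $z_0$ lies in
neither, and $z_1$ lies only in $h_i$. Moreover $z\cdot h_j\not\subseteq h_i$,
because $h_i\subseteq h_j$. So the two walls cross. Now apply
Lemma~\ref{lem:grid}\ref{it:grid} to $(h_i)_{i>g}$ and $(z\cdot h_j)_{j\le g}$.
\end{proof}

\begin{lemma}\label{lem:F}
For each $b\ge0$ there is $m_1(b)$, independent of $z$, with the following
property. Suppose that $F$ contains a homogeneous chain of length $m_1(b)$ with
closure $P$, and that $P$ is not higher affine or $d_P(z_{-1},z_1)\le b$. Then
$z$ is regular.
\end{lemma}

\begin{proof}
Put $k=m_0(\rho(g)+b)$ and $m_1(b)=k+g$. Let
$h_1\supsetneq\dots\supsetneq h_{k+g}$ be the chain. Put $o=\pi_P(e)$, and let
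$o'$ be the projection of $z_1$ onto the residue $Po$. Then
$$
T(e,o')=T(e,o)\sqcup\bigl(T(e,z_1)\cap P\bigr).
$$
Thus $o'\in h_{k+g}$, and by \ref{F:normalizer} no wall of $T(e,o')$
centralizes $P$. Let $y$ be the chamber at distance $k$ from $e$ on a minimal
gallery from $e$ to $o'$. Then $y\notin h_{k+1}$.

Fix a sign and put $E=T(e,y)\setminus T(e,z_{\pm1})$. Each wall of $E$
separates $\{y,o'\}$ from $\{e,z_{\pm1}\}$, so it crosses the walls of
$h_{k+1},\dots,h_{k+g}$. By Lemma~\ref{lem:grid}, we have $|E|<\rho(g)$ if $P$
is not higher affine, and $|E\setminus P|<\rho(g)$ in any case. Moreover
$E\cap P\subseteq T(z_{-1},z_1)$. Hence $|E|\le\rho(g)+b$, and
Proposition~\ref{prop:prefix} applies.
\end{proof}

\begin{proposition}\label{prop:bound}
Suppose that $\delta$ displaces no affine or indefinite subset, and that $z$ is
not regular. Let $\theta\ge0$ be an integer such that $d_P(z_0,z_1)\le\theta$
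for every higher affine parabolic subgroup $P$ normalized by $z$. Then
$\ell(z)$ is bounded in terms of $\lambda$ and $\theta$. If $S$ has no higher
affine subset, then $\ell(z)-\lambda$ is bounded by a constant.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:G} and \eqref{eq:displace} give
$|G|\le a:=\lambda+\rho(2g+\theta)$. By \eqref{eq:FG}, it remains to bound
$|F|$. If $S$ has no higher affine subset, we may take $\theta=0$, and
Lemma~\ref{lem:F} gives $|F|<\rho(m_1(0))$. This proves the last assertion.

In general, put
$$
b_0=2c_0+N,\qquad b_1=b_0+\rho(m_1(b_0)),\qquad b=2\theta+2a+2b_1.
$$
It suffices to show that $F$ contains no homogeneous chain of length
$m_1(b)+b_0$. Suppose that it does, and let $P$ be the closure. By
Lemma~\ref{lem:F}, $P$ is higher affine and $d_P(z_{-1},z_1)>b$. As
$b\ge2\theta$, the element $z$ does not normalize $P$. By \eqref{eq:FG2}, one
of the groups $Q=z^{\pm1}Pz^{\mp1}$ satisfies $|F\cap Q|>b_1$. We have
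$Q\ne P$, and the two groups do not commute by \eqref{eq:displace}.

Two of the chambers $z_{-1},z_0,z_1$ satisfy the same alternative in the last
assertion of Lemma~\ref{lem:affine}\ref{it:behrstock}. These two are at
distance at most $b_0$ for $d_P$ or for $d_Q$. Now $F$ contains more than $b_0$
walls of each of $P$ and $Q$, and $d_P(z_{-1},z_1)>b_0$. The only possibility
left is $d_Q(z_{-1},z_1)\le b_0$. But $F\cap Q$ contains a homogeneous chain of
length $m_1(b_0)$. Its closure is an infinite parabolic subgroup of $Q$, hence
equal to $Q$. Lemma~\ref{lem:F} now shows that $z$ is regular, a contradiction.
\end{proof}

\section{Steinberg formulas for conjugacy classes}\label{sec:formulas}

\begin{proposition}\label{prop:euler}
Let $\cc$ be a $\delta$-conjugacy class all of whose elements of length greater
than $n_0$ are regular. Then \eqref{eq:main-finite} holds for $n\ge n_0$, and
its value at $q=1$ is $\chi(Z)$, where $Z$ is the centralizer in $W$ of any
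$z\in\cc$.
\end{proposition}

\begin{proof}
The formula follows from Proposition~\ref{prop:sum} and
Lemma~\ref{lem:pairing}. Let $\Sigma$ be the Davis complex. It is a
contractible regular cell complex whose cells are the $xW_J$ with $J\in\sph$,
of dimension $|J|$ and ordered by inclusion \cite{Davis}. Let $\Sigma_n$ be the
union of the cells on which $f_z\le n$.

We claim that $H_*(\Sigma_n,\Sigma_{n-1})=0$ for $n>n_0$. The relative chain
complex has as a basis the cells $R$ on which $f_z$ has maximum $n$. Filter it
by $|\Max_z(R)|$. The quotients are direct sums of finite complexes $C_M$,
spanned by the cells with $\Max_z(R)=M$. To treat one $C_M$, we may translate
$M$ and conjugate $z$ so that $e\in M$. Then $z$ has length $n$, so it is
regular with some base chamber $y$. Filter $C_M$ by the distance from $y$ to
the top $x$ of a cell $xW_J$, and then by $|J\setminus\{s\}|$, where $s$ is the
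generator chosen for $x$. By Lemma~\ref{lem:pairing}, the quotients are direct
sums of complexes spanned by a cell and one of its facets. These are acyclic,
which proves the claim.

Thus $\Sigma_n$ has the homology of a point for $n\ge n_0$. The $Z$-orbits of
cells of type $J$ in $\Sigma_n$ correspond to the $W_J$-orbits $O$ in the
finite set $\cc^J_n$, and the stabilizer of such a cell has order $|W_J|/|O|$.
For a torsion-free subgroup of finite index in $Z$, the chain complex of
$\Sigma_n$ is a finite free resolution of $\Z$. Hence
$\chi(Z)=\sum_{J\in\sph}(-1)^{|J|}|\cc^J_n|/|W_J|$.
\end{proof}

\begin{lemma}\label{lem:finitely-many}
If $\cc$ is a $\delta$-conjugacy class and $\delta(I)=I$, then $\cc_I$ is a
finite union of $\delta$-conjugacy classes of $W_I$.
\end{lemma}

\begin{proof}
Each $z\in\cc_I$ commutes with the projection onto $W_I$, so $f_z$ attains its
minimum on $W_I$. Every $W_I$-class in $\cc_I$ therefore contains one of the
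finitely many shortest elements of $\cc$.
\end{proof}

The series in the next lemma are known to be rational \cite{EL}. We need a
common denominator.

\begin{lemma}\label{lem:denominator}
Let $K$ be affine and $\delta$-stable. There is a product $\Delta_K$ of
cyclotomic polynomials such that $\Delta_K(q)\dd(q)$ is a polynomial for every
$\delta$-conjugacy class $\dd$ of $W_K$.
\end{lemma}

\begin{proof}
Realize $W_K$ as the affine Weyl group of a finite root system $\Psi$, with
translation lattice $\Lambda$. The class $\dd$ is a finite union of
$\Lambda$-orbits. The orbit of $z$ is the coset $\Lambda_zz$, where
$\Lambda_z=(1-\bar z)\Lambda$ and $\bar z$ is the automorphism of $\Lambda$
induced by $z$. Only finitely many lattices $\Lambda_z$ occur as $z$ ranges
over $W_K\delta$. There are integers $k_\alpha$ such that the translation
$\tau_v$ by $v\in\Lambda$ satisfies
$$
\ell(\tau_vz)=\sum_{\alpha\in\Psi^+}|\alpha(v)+k_\alpha|.
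$$

For $\epsilon\in\{\pm1\}^{\Psi^+}$, let $X$ be the set of $v\in\Lambda_z$ such
that $\alpha(v)+k_\alpha\ge0$ exactly when $\epsilon_\alpha=1$. Let $M$ be the
monoid of $v\in\Lambda_z$ with $\epsilon_\alpha\alpha(v)\ge0$ for all $\alpha$.
It is positively graded by $\deg v=\sum_\alpha\epsilon_\alpha\alpha(v)$. By
Dickson's lemma, $M$ has a finite set of nonzero generators $v_i$, and $X$ is a
finite union of translates of $M$. So $\Q[X]$, graded by length, is a finitely
generated graded $\Q[M]$-module. Its Hilbert series has denominator
$\prod_i(1-q^{\deg v_i})$, which depends only on $\Lambda_z$ and $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Under the hypothesis of \ref{it:finite}, no element of $\cc$ normalizes a
higher affine parabolic subgroup, by \ref{F:normalizer}. So \ref{it:finite}
follows from Proposition~\ref{prop:bound} with $\theta=0$ and
Proposition~\ref{prop:euler}.

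We prove \eqref{eq:main-general} by induction on $|S|$. For $\delta$-stable
$I$, let $\mathcal M(I)$ be the set of sums as in \eqref{eq:main-general} with
all $A_i,J_i\subseteq I$. It contains every $\kappa^I(z)$. If
$I'\subseteq I^\perp$ is $\delta$-stable, then
$\mathcal M(I)\mathcal M(I')\subseteq\mathcal M(I\cup I')$.

For $z=u\delta$, let $\mathcal K(z)$ be the set of $\delta$-stable higher
affine $K$ such that $u\in W_K\times W_{K^\perp}$ and the $W_K$-factor of $u$
has length greater than $L$. Since $L\ge N$, each such $K$ is a component of
the support of $u$. If $\mathcal K(z)=\varnothing$ and $z$ is not regular, then
Proposition~\ref{prop:cusp} allows us to apply Proposition~\ref{prop:bound}
with $\theta=L$. So $\cc$ has finitely many such elements, and the sum of
$\kappa(z)$ over the $z\in\cc$ with $\mathcal K(z)=\varnothing$ lies in
$\mathcal M(S)$.

By Proposition~\ref{prop:sum} and inclusion--exclusion, it remains to sum
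$\kappa(z)$ over the $z\in\cc$ for which $\mathcal K(z)$ contains given
distinct sets $K_1,\dots,K_k$, where $k\ge1$. We may assume that these are the
components of their union $A$. The elements in question are the
$z=u_1\cdots u_ku'\delta\in\cc$ with $u_i\in W_{K_i}$, $\ell(u_i)>L$ and
$u'\in W_{A^\perp}$. By Proposition~\ref{prop:cusp}, only subsets
$J\subseteq A\cup A^\perp$ contribute to $\kappa(z)$. Weights and the sets
$\Max_z$ factor over $\delta$-stable direct factors, so
$$
\kappa(z)=\kappa^{K_1}(u_1\delta)\cdots\kappa^{K_k}(u_k\delta)\,
\kappa^{A^\perp}(u'\delta).
$$
By Lemma~\ref{lem:finitely-many}, $\cc_{A\cup A^\perp}$ is a finite disjoint
union of products $\dd_1\times\dots\times\dd_k\times\mathcal E$ of classes of
the factors. By Proposition~\ref{prop:sum}, such a product contributes
$$
\frac{\mathcal E(q)}{W_{A^\perp}(q^2)}\prod_{i=1}^k
\Biggl(\frac{\dd_i(q)}{W_{K_i}(q^2)}
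-\sum_{z\in\dd_i,\ \ell(z)\le L}\kappa^{K_i}(z)\Biggr).
$$
The first factor lies in $\mathcal M(A^\perp)$ by induction, and the $i$th
bracket lies in $\mathcal M(K_i)$. This proves \eqref{eq:main-general}.

For spherical $J$ the polynomial $W_J(q)$ is a product of cyclotomic
polynomials. For affine $K$ the series $W_K(q)$ is, up to sign, a quotient of
two such products, by Bott's formula \cite[Section~8.9]{Humphreys}. With
Lemma~\ref{lem:denominator}, this gives one product $\Delta$ that clears all
denominators in \eqref{eq:main-general}. The resulting polynomial has integer
coefficients because $\cc(q)/W(q^2)\in\Z[[q]]$.
\end{proof}

\begin{example}
Let $W=U_3$ be the free product of three groups of order $2$, with generators
$r,s,t$, and let $\cc$ be the conjugacy class of $st$. Counting reduced words
gives $\cc(q)=2q^2(1-q^2)/(1-2q^2)$ and $W(q)=(1+q)/(1-2q)$. The set $\cc^J_2$
is empty for $J=\{r\}$ and equals $\{st,ts\}$ for the other spherical $J$. So
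for $n=2$ the right-hand side of \eqref{eq:main-finite} is
$$
2q^2-2\cdot\frac{2q^2}{1+q^{-2}}=\frac{2q^2(1-q^2)}{1+q^2}
=\frac{\cc(q)}{W(q^2)}.
$$
It vanishes at $q=1$, in agreement with the centralizer being infinite cyclic.
\end{example}

\begin{example}\label{ex:affine}
Let $W$ have type $\widetilde A_2$, so that $W(q)=(1+q+q^2)/(1-q)^2$. For
$k\ge1$ there are $6k$ elements of length $2k$, and $6\lfloor(k+1)/3\rfloor$ of
them are translations. The others are rotations of order $3$, which form three
classes permuted by the diagram automorphisms. For each of these classes,
$$
\cc(q)=\frac{2q^2(1+q^4)}{(1-q^2)(1-q^6)},\qquad
\frac{\cc(q)}{W(q^2)}=\frac{2q^2(1+q^4)}{(1+q^2+q^4)^2}.
$$
The quotient has double poles, while the polynomials $W_J(q^2)$ with
$J\in\sph$ have only simple zeros. So spherical terms do not suffice in
\eqref{eq:main-general}, and \eqref{eq:main-finite} fails for every $n$. The
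value at $q=1$ is $4/9$, whereas the centralizer has Euler characteristic $1/3$.
\end{example}

\section{Recurrence relations}\label{sec:recurrence}
In this section $\delta$ is arbitrary. For a $\delta$-stable set $I$, let
$r(I)$ be the number of its $\delta$-orbits. For $z\in W\delta$, let $I(z)$ be
the smallest $\delta$-stable set $I$ with $z\in W_I\delta$.

\begin{proposition}\label{prop:recurrence}
If $\cc\subseteq W\delta$ is closed under conjugation by $W$, then
\begin{equation}\label{eq:recurrence}
\sum_{I=\delta(I)}(-1)^{r(S\setminus I)}\frac{\cc_I(q)}{W_I(q^2)}
=\sum_{E}\frac{(-1)^{|E|}}{W_E(q^{-2})}
\sum_{z\in\cc,\ I(z)=S\setminus E}\kappa^{S\setminus E}(z),
\end{equation}
where $E$ runs over the spherical unions of components of $S$ that $\delta$
fixes pointwise. If $W$ is infinite and irreducible, only $E=\varnothing$
occurs.
\end{proposition}

\begin{proof}
Suppose that $z=u\delta$ and $\kappa_J(z)\ne0$, and let $s\in J\setminus I(z)$.
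Then $\ell(su\delta(s))\le\ell(u)$ and $\ell(su)=\ell(u\delta(s))=\ell(u)+1$,
so $su=u\delta(s)$. Neither $s$ nor $\delta(s)$ is in the support of $u$. It
follows that $\delta(s)=s$ and that $s$ commutes with this support, and hence
with $I(z)$. Writing $E=J\setminus I(z)$, we get
$$
\kappa_J(z)=\kappa_{J\cap I(z)}(z)/W_E(q^{-2}).
$$
This identity holds for all $J\in\sph$ such that $J\setminus I(z)$ lies in
$I(z)^\perp$ and is fixed pointwise by $\delta$.

Now expand the left-hand side of \eqref{eq:recurrence} by
Proposition~\ref{prop:sum}. The term $(-1)^{|J|}\kappa_J(z)$ occurs for each
$\delta$-stable $I\supseteq I(z)\cup J$. The signs cancel unless
$I(z)\cup J=S$, and the surviving terms form the right-hand side.
\end{proof}

\begin{lemma}\label{lem:involution}
Let $\delta^2=\id$ and let $z\in W\delta$ satisfy $z^2=e$. If $I(z)$ is not
spherical, then $z$ is regular.
\end{lemma}

\begin{proof}
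Write $z=u\delta$ and take $y=u$. Let $x$ be the top of some $W_J$, and put
$D=\DR(y^{-1}x)$ and $R=xW_D=W_D$. The cell $z\cdot R=z^{-1}\cdot R$ contains
$y$. The walls cutting both $R$ and $z\cdot R$ are those cutting the residue
$\pi_R(z\cdot R)$, which contains $\pi_R(y)=xw_D$. Since conjugation by $w_D$
permutes $D$, they are the walls cutting $xW_{D'}$ for some $D'\subseteq D$. If
$D'\ne D$, then \eqref{eq:local} shows that $x$ is free, with any
$s\in D\setminus D'$.

If $D'=D$, then $u^{-1}W_Du=W_{\delta(D)}$. Apply Lemma~\ref{lem:descent} to
$v=u^{-1}xw_D\in W^D$. As $\DR(vw_D)=D$, we get $v=e$. Hence $u\in W_D$ and
$\delta(D)=D$, so $I(z)$ is spherical.
\end{proof}

\begin{corollary}
Let $\delta^2=\id$ and let $\cc$ be a class of twisted involutions. Then
\eqref{eq:main-finite} holds for all $n\ge N$, and its value at $q=1$ is the
Euler characteristic of the twisted centralizer. If $W$ is infinite, then both
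sides of \eqref{eq:recurrence} vanish.
\end{corollary}

\begin{proof}
The first sentence follows from Lemma~\ref{lem:involution} and
Proposition~\ref{prop:euler}. If $W$ is infinite, no set $S\setminus E$ in
\eqref{eq:recurrence} is spherical, and we apply Lemma~\ref{lem:involution} in
$W_{S\setminus E}$.
\end{proof}

The last assertion is De Man's recurrence for infinite $W$
\cite[Theorem~1.1]{DeMan26}.

\section{Displaced subsets}\label{sec:displaced}
For a finite set $H$ of walls, let $\mu(H)$ be the least number of subgroups,
each affine parabolic or of order $2$, whose union contains $H$. Put
$\mu(x,y):=\mu(T(x,y))$. Let $B_k$ be the set of products of at most $k$
elements of $S\cup\bigcup_{K\text{ affine}}W_K$.

\begin{lemma}\label{lem:mu-bound}
Suppose that $\delta$ displaces no indefinite subset. In the notation of
Section~\ref{sec:bound}, if $z$ is not regular, then $\mu(z_0,z_1)-\lambda$ is
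bounded above by a constant.
\end{lemma}

\begin{proof}
By \ref{F:crossing} and Dilworth's theorem, $F$ and $G'$ are unions of a
bounded number of chains. Divide each chain greedily into consecutive blocks,
each as long as possible subject to being a single wall or lying in an affine
parabolic subgroup. The first walls of two blocks do not lie in a common affine
parabolic subgroup, since it would contain all the walls between them. So if
there are $\rho(m)$ blocks, there is a homogeneous chain of length $m$ with
indefinite closure. Lemmas~\ref{lem:G} and \ref{lem:F} and \eqref{eq:displace}
bound $m$ by a constant. Now use \eqref{eq:FG} and $|G\setminus G'|\le\lambda$.
\end{proof}

\begin{lemma}\label{lem:product}
For each $k$ there is $k'$ such that $\mu(x,y)\le k$ implies
$x^{-1}y\in B_{k'}$.
\end{lemma}

\begin{proof}
Suppose that $T(x,y)$ is covered by $a$ affine parabolic subgroups and $b$
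further walls. We bound $k'$ in terms of $a$ and $b$ by induction on $a$, the
case $a=0$ being clear. Let $P$ be one of the subgroups, of type $K$. If
$d_P(x,y)\le c_0$, replace $P$ by at most $c_0$ single walls. Otherwise write
$\pi_Py=(\pi_Px)vv'$ with $v\in W_K$ and $v'\in W_{K^\perp}$. By
Lemma~\ref{lem:affine}\ref{it:additive}, the three pairs $(x,\pi_Px)$,
$((\pi_Px)v,\pi_Py)$ and $(\pi_Py,y)$ are separated only by walls of
$T(x,y)\setminus P$. Apply the induction hypothesis to each of them.
\end{proof}

\begin{lemma}\label{lem:conjugator}
Let $w\in W\delta$ and $k\ge0$. There is $k'$ such that every chamber $x$ with
$\mu(x,w\cdot x)\le k$ admits a chamber $x'$ with $\mu(x,x')\le k'$ and
$f_w(x')\le k'$.
\end{lemma}

\begin{proof}
It suffices to show that every sequence of such chambers $x$ has a subsequence
along which $x'$ can be chosen with $\mu(x,x')$ and $f_w(x')$ bounded. We omit
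the index of the sequence. We may assume that $T(x,w\cdot x)$ is covered by
boundedly many single walls and by affine parabolic subgroups $P_1,\dots,P_a$,
where $a$ is fixed and $d_{P_i}(x,w\cdot x)>c_0$. Put $P_{ij}=w^jP_iw^{-j}$ for
$j\in\Z$.

By a diagonal argument we may assume that each $d_{P_{ij}}(e,x)$ is bounded or
tends to infinity. In the latter case we call $P_{ij}$ \emph{large}. We may
also assume, for any two of the $P_{ij}$, that each of the statements ``they
are equal'' and ``they commute'' is eventually true or eventually false.

Two large groups $P=P_{ij}$ and $Q=P_{ij'}$ are eventually equal or eventually
commute. Otherwise Lemma~\ref{lem:affine}\ref{it:behrstock} applies, and after
exchanging $P$ and $Q$ if necessary, $d_P(x,\pi_Qx)\le c_0$ infinitely often.
For these terms $d_P(e,\pi_Qe)\ge d_P(e,x)-c_0-N$. So $d(e,R_Q)-d(e,R_P)$ is
unbounded by \eqref{eq:behrstock}, contrary to $R_Q=w^{j'-j}\cdot R_P$. Walls of
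commuting affine parabolic subgroups cross. Hence by \ref{F:crossing} there is
a finite list $Q_1,\dots,Q_p$ of large groups such that each large $P_{ij}$ is
eventually equal to one of them.

Call a sequence of sets of walls \emph{controlled} if it is covered by
boundedly many single walls and by the $P_{ij}$ with $(i,j)$ in a fixed finite
set. Each $T(x,w^j\cdot x)$ is controlled. By
Lemma~\ref{lem:affine}\ref{it:additive}, so is
$$
T(x,\pi_{P_{ij}}x)\subseteq T(x,w^j\cdot x)\cup T(w^j\cdot x,w^{j+1}\cdot x).
$$

Starting from $v=x$, modify $v$ as follows for $Q=Q_1,\dots,Q_p$ in turn. If
$d_Q(v,e)\le c_0$, do nothing. Otherwise replace $v$ by the projection $v'$ of
$e$ onto the residue $Q\,\pi_Q(v)$. Then $d_Q(v',e)=0$, and
Lemma~\ref{lem:affine}\ref{it:additive} gives
$$
T(v,v')=T(v,\pi_Qv)\sqcup\bigl(T(v,e)\cap Q\bigr)\subseteq T(v,e).
$$
Thus $T(v,e)$ can only shrink. Also $T(x,v)$ stays controlled, because
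$T(v,\pi_Qv)\subseteq T(v,x)\cup T(x,\pi_Qx)$.

Let $x'$ be the final chamber. Then $T(x,x')$ is controlled, so $\mu(x,x')$ is
bounded and $T(x',w\cdot x')$ is controlled. Every $d_{P_{ij}}(e,x')$ is
bounded, and hence so is
$$
d_{P_{ij}}(x',w\cdot x')\le d_{P_{ij}}(x',e)+\ell(w)+d_{P_{i,j-1}}(e,x').
$$
Therefore $f_w(x')$ is bounded.
\end{proof}

Below, \emph{definable} means definable in Presburger arithmetic. We need three
known results.
\begin{enumerate}[label=(P\arabic*),ref=(P\arabic*)]
\item\label{P:knapsack}
For $a_i,g_i\in W$, the set of $\mathbf n\in\N^m$ with
$a_0g_1^{n_1}a_1\cdots g_m^{n_m}a_m=e$ is definable. This holds in every group
that virtually embeds in a right-angled Artin group \cite{LZ,FLZ}, and $W$ is
such a group \cite{HW}.
\item\label{P:count}
If a definable subset of $\N^m\times\N$ has finite fibres over $\N^m$, then the
size of the fibre is a definable function \cite[Section~5]{Schweikardt}.
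\item\label{P:quasi}
If a definable subset of $\N\times\N^m$ has finite fibres over $\N$, then the
size of the fibre is eventually a quasi-polynomial \cite{Woods}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Suppose that $\delta$ displaces no indefinite subset. By
Lemma~\ref{lem:finitely-many} we may take $I=S$. Fix $w\in\cc$. By
Lemmas~\ref{lem:mu-bound}--\ref{lem:conjugator}, each nonregular element of
$\cc$ is obtained from one of finitely many elements of $\cc$ by conjugating
with an element of a fixed $B_k$. After enlarging $k$, it has the form
$x^{-1}wx$ with $x\in B_k$. Affine Coxeter groups are virtually abelian, so
there are $g_1,\dots,g_m\in W$ such that every element of $B_k$ has the form
$x(\mathbf n)=g_1^{n_1}\cdots g_m^{n_m}$ with $\mathbf n\in\N^m$. Put
$z(\mathbf n)=x(\mathbf n)^{-1}wx(\mathbf n)$. Let $X$ be the set of
$\mathbf n$ that are lexicographically first among those with the same
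$z(\mathbf n)$. It is definable by \ref{P:knapsack}, and
$$
\frac{\cc(q)}{W(q^2)}=\sum_{\mathbf n\in X}\kappa(z(\mathbf n)).
$$

Fix $v\in W$. The element $v^{-1}z(\mathbf n)v\delta^{-1}\in W$ is represented
by a word $s_1\cdots s_p$ that is a concatenation of fixed words and of
$n_i$th powers of fixed words. The length of this element is the number of
reflections occurring an odd number of times among the
$t_i=s_1\cdots s_i\cdots s_1$. The prefix $s_1\cdots s_i$ has one of finitely
many shapes of the same kind, and its shape and exponents are definable from
$(\mathbf n,i)$. By \ref{P:knapsack}, the relation $t_i=t_j$ is definable in
$(\mathbf n,i,j)$. Apply \ref{P:count} to count the occurrences of $t_i$, and
again to count the first occurrences for which that number is odd. It follows
that $\mathbf n\mapsto f_{z(\mathbf n)}(v)$ is definable.

The function $q^{-\ell(z)}\kappa(z)$ is determined by the bounded integers
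$f_z(v)-f_z(e)$ with $\ell(v)\le N$, and its poles are roots of unity. Split
$X$ into finitely many definable sets on which it is constant. By
\ref{P:quasi}, the sum of $q^{\ell(z(\mathbf n))}$ over each of them is
rational, with poles at roots of unity. This proves the first assertion.

For the converse, suppose that $\delta^2=\id$ and that $\delta$ displaces an
indefinite set $K$. Put $\Gamma=W_K$ and $I=K\cup\delta(K)$. Then
$W_I\cong\Gamma\times\Gamma$, and $\delta$ exchanges the factors. Let $b_n$ be
the number of elements of length $n$ in $\Gamma$, and let $\omega>1$ be the
growth rate. Submultiplicativity gives $b_n\ge\omega^n$. The group $\Gamma$ has
a contracting element for its standard Cayley graph \cite[Corollary~1.2]{CG},
so $b_n=O(\omega^n)$ by \cite[Theorem~B]{Yang}.

Let $J$ be a maximal spherical subset of $K$, and let $a$ be a Coxeter element
of $W_J$. Its centralizer $Z$ in $\Gamma$ normalizes its parabolic closure
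$W_J$. Descent sets are spherical, so $W_J$ is its own normalizer in $\Gamma$
by Lemma~\ref{lem:descent}. Hence $Z$ is finite. The $\delta$-conjugacy class
$\dd$ of $(a,e)$ in $W_I$ satisfies
$$
|Z|\,\dd(q)=\sum_{x,y\in\Gamma}q^{\ell(x^{-1}ay)+\ell(y^{-1}x)}.
$$

Let $m(x,y)$ be the length of the longest common prefix of the
lexicographically first reduced words of $x$ and $y$. The exponent above is at
most $\ell(a)+2\ell(x)+2\ell(y)-2m(x,y)$. Take a real $q>0$ with
$\xi:=q^2<\omega^{-1}$, and note that
$\xi^{-m}\ge(1-\xi)\sum_{n=0}^m\xi^{-n}$. There are $b_n$ possible prefixes of
length $n$, so the Cauchy--Schwarz inequality gives
\begin{align*}
\frac{|Z|\,\dd(q)}{q^{\ell(a)}(1-\xi)}
&\ge\sum_{n\ge0}\xi^{-n}\sum_{m(x,y)\ge n}\xi^{\ell(x)+\ell(y)}
\ge\sum_{n\ge0}\frac{\xi^{-n}}{b_n}\Bigl(\sum_{j\ge n}b_j\xi^j\Bigr)^2.
\end{align*}
Divide by $W_I(q^2)=\Gamma(\xi)^2$ and let $\xi$ increase to $\omega^{-1}$.
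Since $\Gamma(\xi)\to\infty$, the $n$th term tends to $\omega^n/b_n$, and the
sum of these limits diverges. If $\cc$ is the class of $W$ containing $\dd$,
then $\cc_I(q)/W_I(q^2)$ is therefore unbounded as $q$ increases to
$\omega^{-1/2}<1$. So it is not a rational function with all its poles at roots
of unity.
\end{proof}

\begin{example}
Let $\delta$ exchange the factors of $W=U_3\times U_3$, and let $\cc$ be the
class of $(s,e)$, where $s$ is a generator. It consists of the pairs $(x,y)$
such that $xy$ is conjugate to $s$. There are $2^k$ conjugates of $s$ of length
$2k+1$. The Cayley graph of $U_3$ is a trivalent tree, so for each $t$ of length
$n\ge1$,
$$
\sum_{xy=t}q^{\ell(x)+\ell(y)}=q^n\Bigl(n+1+\frac{(n+3)q^2}{1-2q^2}\Bigr).
$$
Summing over the conjugates of $s$ gives
$$
\cc(q)=\frac{2q(1-2q^4)}{(1-2q^2)^3},\qquad
\frac{\cc(q)}{W(q^2)}=\frac{2q(1-2q^4)}{(1+q^2)^2(1-2q^2)}.
$$
The quotient has poles at $q=\pm1/\sqrt2$.
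\end{example}

\end{document}
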